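\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Transport densities in linear elasticity]{Summability and concentration of transport densities in linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the scalar Monge--Kantorovich problem an $L^p$ source has an $L^p$ transport density, for every $p\ge1$. We study the same question for the optimal mass distributions of linear elasticity and show that the exponent $2$ is critical. For every Hooke tensor and every dimension $d\ge2$, we construct a compactly supported load, belonging to $L^p$ for all $p<2$, whose unique optimal mass distribution has a singular part. In Michell's problem the load can be taken continuous. Conversely, under an algebraic condition on the Hooke tensor, every optimal mass distribution of a locally square integrable load is absolutely continuous, and in the periodic case it satisfies $L^p$ estimates for a range of exponents $p\ge2$. The condition holds for all isotropic materials in plane stress, for three-dimensional isotropic materials with Poisson ratio in $[-0.88,0.38]$, and for free material design in dimensions two and three.
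\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a compactly supported function in $\R^d$ with zero integral. The Monge--Kantorovich system asks for a potential $u$ and a measure $\mu\ge0$ such that
\begin{equation}\label{MK}
-\dv(\mu Du)=f,\qquad |Du|\le1,\qquad |Du|=1\quad\mu\text{-a.e.}
\end{equation}
The Lagrange multiplier $\mu$ is the transport density of Monge's problem between $f^+$ and $f^-$. Up to a constant factor, it is also the best distribution of a given amount of conducting material for the heat source $f$, see \cite{BBS}.

The summability of $\mu$ is well understood. Evans and Gangbo \cite{EG} obtained a bounded density for Lipschitz data. Ambrosio \cite{Am} and Feldman and McCann \cite{FM} proved that $\mu$ is unique and absolutely continuous when $f\in L^1$. The implication
\begin{equation}\label{Lp}
f\in L^p\quad\Longrightarrow\quad\mu\in L^p
\end{equation}
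holds for all $1\le p\le\infty$, by the work of De Pascale, Evans and Pratelli \cite{DP1,DEP,DP2}; see also \cite{Sa}.

In 2001, Bouchitt\'e and Buttazzo \cite{BB} developed the corresponding theory for linear elasticity. The load $f$ and the displacement $u$ are now vector fields, and the constraint $\rho(Eu)\le1$ acts on the strain $Eu=\frac12(Du+Du^T)$, where $\rho$ is a norm determined by the material. The stiffest distributions of a given amount of material are, up to a constant factor, the measures $\mu=\rho^0(\sigma)$, where $\rho^0$ is the dual norm and the symmetric matrix-valued measure $\sigma$ solves
\begin{equation}\label{P}
\min\Big\{\int_\Omega\rho^0(\sigma)\ :\ -\dv\sigma=f\ \text{ in }\mathcal D'(\Omega)\Big\}.
\end{equation}
We still call $\mu$ a transport density. Problem \eqref{P} also describes free material design \cite{BL}, when $\rho$ is the Euclidean norm, and Michell trusses \cite{BGS}, when $\rho$ is the spectral norm.

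Existence, duality and approximation by power laws are available for \eqref{P}, see \cite{BB,BBD,BL}. However, the scalar proofs of absolute continuity for integrable data use the decomposition of $\mu$ along transport rays, and \eqref{P} lacks such a representation (see \cite{Bo}). To our knowledge, the validity of \eqref{Lp} in elasticity has remained open for every $p$. In mechanical terms, the first question is whether a distributed load can force concentrated members to appear in the interior of an optimal structure.

We show that it can, and we find the critical integrability.
\begin{itemize}
\item For every Hooke tensor, every $d\ge2$ and every nondecreasing $\Phi$ with $\Phi(s)=o(s^2)$ at infinity, there is a compactly supported load, with $\Phi(|f|)$ locally integrable, whose unique transport density has a singular part. Hence \eqref{Lp} fails for all $p<2$. In Michell's problem the load can be continuous, so that \eqref{Lp} fails for all $p$ (Theorem \ref{thm:sing}).
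\item To each Hooke tensor $A$ we associate an algebraic exponent $p_A$. If $p_A>2$, all the transport densities of a load $f\in L^2_{loc}$ are absolutely continuous, in any open set (Theorem \ref{thm:ac}). For periodic loads in dimensions two and three, \eqref{Lp} holds for $2\le p<p_A$ (Theorem \ref{thm:Lp}).
\end{itemize}
The condition $p_A>2$ holds for all isotropic materials in plane stress, for three-dimensional isotropic materials with Poisson ratio in $[-0.88,0.38]$, and for free material design with $d=2,3$. In these cases $L^2$ is therefore the exact threshold for absolute continuity.

For the positive results we approximate the multiplier by a truncated penalisation of a constraint with variable threshold, of the type used for scalar gradient constraints in \cite{ARS}. The test functions are the vector versions of those of De Pascale, Evans and Pratelli \cite{DEP}. Related second order identities appear in the $L^2$ theory of $p$-Laplace problems; see \cite{CM} and, for symmetric gradients, \cite{ISSV} and the work of Behn, Cianchi, Diening and Peng discussed there. Our truncation of large stresses is close to the renormalisation in \cite{BBMS}. The counterexamples use the transverse component of the displacement, which has no scalar counterpart. A transverse load applied in a slab of thickness $\delta$ deflects the lines of stress as a thin lens deflects light, and a load of size $\delta^{-1/2}$ is enough for this purpose. Infinitely many arrays of such lenses turn a uniform beam into a Riesz product.

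Section \ref{s2} fixes the setting, defines $p_A$ and recalls two classical tools. In Section \ref{s3} we introduce the penalised problems, we show that by varying the threshold their multipliers control any given transport density, and we prove a weighted second order estimate. The main results are in Section \ref{s4}, on summability, and in Section \ref{s5}, on singular densities. These last two sections are independent of each other.

\section{The setting and auxiliary results}\label{s2}

Throughout, $d\ge2$ and $\Omega$ is either an open subset of $\R^d$ or the torus $\T^d=\R^d/\mathbb Z^d$. In \eqref{P}, a bounded $\Omega$ corresponds to a design region clamped along its boundary, and $\Omega=\R^d$ to a structure without supports. We denote by $\Sym$ the space of symmetric $d\times d$ matrices, with scalar product $\xi:\tau$, and we set $a\odot b=\frac12(a\otimes b+b\otimes a)$. A \emph{Hooke tensor} is a symmetric positive definite linear map $A:\Sym\to\Sym$. We consider the norms
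\begin{align}
\rho(\xi)&=(A\xi:\xi)^{1/2},\tag{H}\\
\rho(\xi)&=\max_{|a|=1}|\xi a\cdot a|.\tag{M}
\end{align}
In case (H) the dual norm satisfies $\rho^0(A\xi)=\rho(\xi)$. Multiplying $\rho$ by a constant does not change the solutions of \eqref{P}.

For a finite $\Sym$-valued measure $\sigma$ in $\Omega$, let $\rho^0(\sigma)$ be its variation measure with respect to $\rho^0$. We always assume that $f\in L^1_{loc}(\Omega)^d$ and that the infimum $I(\Omega)$ in \eqref{P} is finite. A \emph{transport density} is a measure $\mu=\rho^0(\sigma)$, with $\sigma$ a minimiser. Minimisers exist, by the proof of the next lemma.

\begin{lemma}\label{lsc}
If $\sigma_n$ are finite measures and $-\dv\sigma_n\to f$ in $\mathcal D'(\Omega)$, then $\liminf_n\int_\Omega\rho^0(\sigma_n)\ge I(\Omega)$. In particular, $I(\omega_n)\to I(\Omega)$ if the open sets $\omega_n$ increase to $\Omega$.
\end{lemma}

\begin{proof}
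If the lower limit is finite, a subsequence realising it converges weakly$^*$ to an admissible measure, and the total variation is lower semicontinuous. For the second statement, note that $I(\omega_n)\le I(\Omega)$ and apply the first one to minimisers in $\omega_n$, extended by zero.
\end{proof}

Given a Hooke tensor $A$ and $\gamma\ge0$, consider the following quadratic form in the second derivatives of a vector field at a point:
\begin{equation}\label{Q}
Q_\gamma(D^2u)=\sum_{k=1}^dA\,\partial_kEu:\partial_kEu+\gamma\,\dv(AEu)\cdot\Delta u .
\end{equation}
Since $\partial_j\partial_ku_i=\partial_j(Eu)_{ik}+\partial_k(Eu)_{ij}-\partial_i(Eu)_{jk}$, the form $Q_0$ is positive definite. We define
\begin{equation*}
p_A=1+\sup\{\gamma\ge0:\ Q_\gamma\text{ is positive definite}\}.
\end{equation*}
As $Q_\gamma$ is affine in $\gamma$, for $1\le p<p_A$ it is positive definite uniformly in $\gamma\in[0,p-1]$.

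\begin{proposition}\label{iso}
Let $A\xi=\xi+\kappa(\tr\xi)\,\mathrm{Id}$, with $\kappa>-1/d$. Then $Q_\gamma$ is positive definite if
\begin{align*}
\gamma^2(1+2\kappa)&<2+4\gamma&&(d=2),\\
(1+5\gamma+10\gamma\kappa)^2&<(3+10\gamma)(7+20\kappa)&&(d=3).
\end{align*}
In particular, $p_A>2$ if $d=2$ and $\kappa<\frac52$, or if $d=3$ and $|10\kappa-7|<\sqrt{104}$.
\end{proposition}

\begin{proof}
Set $T_{ijk}=\partial_k(Eu)_{ij}$, $a=\Delta u$, $b=D\dv u$ and $c=\dv Eu=\frac12(a+b)$. Thus $\sum_iT_{iik}=b_k$ and $\sum_jT_{ijj}=c_i$. The tensor
\[
T^0_{ijk}=\delta_{ij}x_k+\delta_{ik}y_j+\delta_{jk}y_i,\qquad
x=\frac{(d+1)b-2c}{(d-1)(d+2)},\quad y=\frac{dc-b}{(d-1)(d+2)},
\]
has the same traces, so $T-T^0$ is orthogonal to $T^0$ and $|T^0|^2=x\cdot b+2y\cdot c$. Since $\dv(AEu)=\frac12a+(\kappa+\frac12)b$, we obtain
\begin{multline*}
Q_\gamma=|T-T^0|^2+\frac{d|a|^2+2(d-2)\,a\cdot b+(3d-2)|b|^2}{2(d-1)(d+2)}\\
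+\kappa|b|^2+\tfrac\gamma2|a|^2+\gamma(\kappa+\tfrac12)\,a\cdot b .
\end{multline*}
The stated inequalities say that $Q_\gamma-|T-T^0|^2$ is positive definite in $(a,b)$, and $T^0=0$ when $a=b=0$. The last statement is the case $\gamma=1$.
\end{proof}

\begin{remark}\label{poisson}
In plane stress, a material with Poisson ratio $\nu\in(-1,\frac12]$ has $\kappa=\frac{\nu}{1-\nu}\le1$, and so $p_A>2$. In three dimensions $\kappa=\frac\nu{1-2\nu}$, and $p_A>2$ for $-0.88\le\nu\le0.38$. Free material design corresponds to $\kappa=0$. In that case $p_A\ge3+\sqrt6>5.4$ if $d=2$ and $p_A\ge\frac15(11+2\sqrt{14})>3.6$ if $d=3$.
\end{remark}

In Section \ref{s5} we shall use the stability of classical solutions of Hamilton--Jacobi equations. There, and in the rest of this section, periodic means $2\pi$-periodic in the space variable.

\begin{lemma}\label{HJ}
Let $G(\alpha,t,\theta,q)$ be smooth and periodic in $\theta$, and let $V^0$ be a smooth periodic solution in $[t_0,t_1]\times\R$ of
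\[
V_t+G(\alpha,t,\theta,V_\theta)=0
\]
for $\alpha=0$. Let $k\ge2$. If $\alpha$ is small and the smooth periodic function $W$ is close to $V^0(t_0,\cdot)$ in $C^k$, the equation has a smooth periodic solution $V$ in $[t_0,t_1]\times\R$ with $V(t_0,\cdot)=W$. Moreover, $V\to V^0$ in $C^k([t_0,t_1]\times\R)$ as $\alpha\to0$ and $W\to V^0(t_0,\cdot)$ in $C^k$. It suffices that $G$ be defined near the points $(0,t,\theta,V^0_\theta(t,\theta))$.
\end{lemma}

\begin{proof}
Solve $\dot X=G_q$, $\dot\Pi=-G_\theta$, with $X(t_0,\theta)=\theta$ and $\Pi(t_0,\theta)=W'(\theta)$. The pair $(X,\Pi)$ converges in $C^{k-1}$ to the pair $(X^0,\Pi^0)$ associated with $V^0$. As $X^0$ is the flow of the smooth field $G_q(0,t,\theta,V^0_\theta)$, we have $X^0_\theta>0$. Hence $X(t,\cdot)$ is also a diffeomorphism. The method of characteristics gives a solution with $V_\theta=\Pi\circ X^{-1}$ and $V_t=-G$, and its convergence follows from these formulas.
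\end{proof}

We also recall the following result on Riesz products \cite[Chapter V, \S7]{Zy}.

\begin{theorem}\label{riesz}
Let $n_k$ be positive integers with $n_{k+1}\ge4n_k$, and let $a_k\in[-1,1]$ with $\sum a_k^2=\infty$. Then the functions $\prod_{i\le k}(1+a_i\cos n_iy)$ have mean value $1$ and converge weakly$^*$ to a periodic measure which is singular with respect to the Lebesgue measure.
\end{theorem}

\section{Penalised problems with variable thresholds}\label{s3}

In this section and in the next one, $\rho$ is given by (H) and $f\in L^2_{loc}(\Omega)^d$. Fix a smooth nondecreasing function $\vartheta$, with $\vartheta=0$ in $(-\infty,0]$ and $\vartheta=1$ in $[1,\infty)$, and set
\[
k_\delta(s)=\delta+\big(\tfrac1\delta-\delta\big)\vartheta\big(\tfrac s\delta\big),\qquad0<\delta<1.
\]
Let $g$ be a smooth threshold with $\frac12\le g\le1$. If $\Omega\subset\R^d$, we take an open set $\omega\Subset\Omega$ and look for $u\in H^1_0(\omega)^d$. If $\Omega=\T^d$, we take $\omega=\T^d$ and look for $u\in H^1(\T^d)^d$ with zero mean. The penalised problem is
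\begin{equation}\label{pen}
-\dv(mS)=f\ \text{ in }\omega,\qquad S=AEu,\quad j=S:Eu,\quad m=k_\delta(j-g^2).
\end{equation}

The map $(x,\xi)\mapsto k_\delta(A\xi:\xi-g^2(x))A\xi$ is Lipschitz in $(x,\xi)$ and strongly monotone in $\xi$. By Korn's inequality, \eqref{pen} has a unique solution, and difference quotients give $u\in H^2_{loc}(\omega)^d$. Since $j\le2$ wherever $k_\delta'(j-g^2)\ne0$, we have $m\in H^1_{loc}\cap L^\infty$ and
\begin{equation}\label{SDm}
S\,Dm=-f-m\dv S\quad\text{a.e. in }\omega.
\end{equation}
We have $m=\delta$ where $j\le g^2$ and $m=1/\delta$ where $j\ge g^2+\delta$. Therefore, for $p\ge1$,
\begin{equation}\label{elem}
m^pg^2\le m^pj+\delta^p,\qquad mg\sqrt j\le mj+\delta,\qquad j\le g^2+\delta+\delta\,mj .
\end{equation}

We do not assume that \eqref{P} has a unique solution. The next proposition allows us to estimate each transport density, by lowering the threshold slightly on the set to be measured.

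\begin{proposition}\label{select}
Let $\mu$ be a transport density, $0\le\varphi\in C_c^\infty(\Omega)$, $K\subset\Omega$ compact and $0<\alpha<1$. There exist $\omega\supset K\cup\supp\varphi$, $\delta\in(0,\alpha)$ and a threshold $g$, with $\|g^2-1\|_{C^2}\le\alpha$, such that the solution of \eqref{pen} satisfies
\begin{gather}
\max\Big\{\int_\omega m,\ \int_\omega m\sqrt j,\ \int_\omega mj\Big\}\le I(\Omega)+\alpha,\label{mass}\\
\int_\Omega\varphi\,d\mu\le\int_\omega\varphi\,m\sqrt j+\alpha.\label{dom}
\end{gather}
\end{proposition}

\begin{proof}
Write $I=I(\Omega)$ and $\mu=\rho^0(\sigma)$. Take $g=1-\eps\varphi$, with $\eps>0$ small. By Lemma \ref{lsc} we may choose $\omega\supset K\cup\supp\varphi$ with $I(\omega)\ge I-\eps^2$. We keep $\eps$ and $\omega$ fixed and let $\delta\to0$.

Testing \eqref{pen} with $u$, and using the Korn and Poincar\'e inequalities and \eqref{elem}, we get
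\[
\int_\omega mj=\int_\omega f\cdot u\le C\Big(\int_\omega j\Big)^{1/2}\le C\Big(2|\omega|+\delta\int_\omega mj\Big)^{1/2}.
\]
So $\int_\omega mj$ and $\|u\|_{H^1}$ are bounded and, along a sequence $\delta\to0$, $u$ converges weakly in $H^1$ to some $u_0$. By \eqref{elem}, $(\rho(Eu)-g)^+\to0$ in $L^2$, and by convexity $\rho(Eu_0)\le g$.

Extend $u_0$ by zero outside $\omega$. Its mollifications $u_h$ belong to $C_c^\infty(\Omega)^d$ and satisfy $\rho(Eu_h)\le g_h$, where the mollifications $g_h$ converge uniformly to $g$. Hence $\int f\cdot u_h=\int Eu_h:d\sigma\le\int g_h\,d\mu$, and we conclude that
\[
\lim_{\delta}\int_\omega mj=\int_\omega f\cdot u_0\le\int_\Omega g\,d\mu=I-\eps\int_\Omega\varphi\,d\mu .
\]
By \eqref{elem}, for a suitable $\delta<\alpha$,
\begin{equation}\label{three}
\max\Big\{\int_\omega mg^2,\ \int_\omega mg\sqrt j,\ \int_\omega mj\Big\}\le I-\eps\int_\Omega\varphi\,d\mu+\eps^2 .
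\end{equation}
This gives \eqref{mass} if $\eps$ is small. On the other hand, $mS$ is admissible in $\omega$ and $\rho^0(mS)=m\sqrt j$, so that $\int_\omega m\sqrt j\ge I-\eps^2$. Subtracting \eqref{three},
\[
\eps\int_\omega\varphi\,m\sqrt j=\int_\omega m\sqrt j-\int_\omega mg\sqrt j\ge\eps\int_\Omega\varphi\,d\mu-2\eps^2,
\]
and \eqref{dom} follows for $2\eps\le\alpha$.
\end{proof}

\begin{proposition}\label{second}
Let $1\le p<p_A$, and let $h$ be a smooth positive function in $(0,\infty)$ with $0\le sh'(s)\le(p-1)h(s)$. Then, writing $h=h(m)$, the solution of \eqref{pen} satisfies, for all $\eta\in C^\infty_c(\omega)$,
\begin{multline}\label{bochner}
\int_\omega\eta^2mh|D^2u|^2\le C\int_\omega\eta^2\frac hm|f|^2\\
+C\int_\omega mh\Big(j|D\eta|^2+|\eta||D\eta||D(g^2)|+\eta^2|\Delta(g^2)|\Big),
\end{multline}
where $C$ depends only on $A$, $d$ and $p$.
\end{proposition}

\begin{proof}
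Suppose first that $u$ is any smooth field, and let $S$, $j$, $m$ and $f$ be defined by \eqref{pen}. Multiplying by $-\eta^2h\Delta u$ and integrating by parts,
\begin{multline*}
-\int\eta^2hf\cdot\Delta u=-\int\eta^2mh\,S:\Delta Eu\\
-\int\eta^2mh'\,(SDm)\cdot\Delta u-2\int\eta mh\,(SD\eta)\cdot\Delta u .
\end{multline*}
We use \eqref{SDm} and the identity $S:\Delta Eu=\frac12\Delta j-Q_0(D^2u)$. With $\gamma=mh'/h\in[0,p-1]$, we find
\begin{multline}\label{identity}
\int\eta^2mh\,Q_\gamma(D^2u)+\frac12\int D(\eta^2mh)\cdot Dj\\
=-\int\eta^2(1+\gamma)h\,f\cdot\Delta u+2\int\eta mh\,(SD\eta)\cdot\Delta u .
\end{multline}
Recall that $\delta\le m\le1/\delta$ and that $j\le2$ where $k_\delta'\neq0$. Once $f$, $Dm$ and $Dj$ are expanded, each integrand in \eqref{identity} is a continuous function of $(x,Eu,D^2u)$, bounded by $C_\delta(1+|Eu|^2+|D^2u|^2)$. By density, \eqref{identity} holds for all $u\in H^2_{loc}$, and in particular for the solution of \eqref{pen}.

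Writing $j=(j-g^2)+g^2$, we have
\begin{multline*}
\int D(\eta^2mh)\cdot Dj=\int\eta^2(1+\gamma)h\,k_\delta'\,|D(j-g^2)|^2\\
+2\int\eta mh\,D\eta\cdot D(j-g^2)-\int\eta^2mh\,\Delta(g^2),
\end{multline*}
and the first term on the right is nonnegative. Finally, $Q_\gamma(D^2u)\ge c|D^2u|^2$, $|S|\le C\sqrt j$ and $|Dj|\le C\sqrt j\,|D^2u|$, so \eqref{bochner} follows from Young's inequality.
\end{proof}

\section{Summability of the transport densities}\label{s4}

\begin{theorem}\label{thm:ac}
Assume that $p_A>2$. Let $\Omega$ be any open subset of $\R^d$, or the torus, and let $f\in L^2_{loc}(\Omega)^d$, with $I(\Omega)<\infty$. Then every transport density belongs to $L^1(\Omega)$.
\end{theorem}

\begin{proof}
Let $\mu$ be a transport density and let $F\subset\Omega$ be a compact Lebesgue null set. It is enough to prove that $\mu(F)=0$.

Choose $\varphi_n\in C^\infty_c(\Omega)$ with $0\le\varphi_n\le1$, $\varphi_n=1$ on $F$ and $|\supp\varphi_n|\le n^{-3}$. Apply Proposition \ref{select} with $\varphi_n$, $\alpha=1/n$ and compact sets whose interiors increase to $\Omega$. We denote the corresponding objects by $\omega_n$, $u_n$, $S_n$, $j_n$, $m_n$.

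Proposition \ref{second}, with $p=2$ and $h(s)=s/(1+s)$, together with \eqref{mass}, gives
\begin{equation}\label{local}
\int_{K\cap\{m_n\ge1\}}m_n|D^2u_n|^2\le C_K
\end{equation}
for each compact set $K\subset\Omega$ and all large $n$. Consider, for $n\ge2$,
\[
\psi_n(s)=\vartheta\Big(\frac{\log s}{\log n}-1\Big),\qquad\tau_n=\psi_n(m_n)\,m_nS_n .
\]
Then $\psi_n(s)=0$ for $s\le n$, $\psi_n(s)=1$ for $s\ge n^2$, and $0\le s\psi_n'(s)\le C/\log n$. By \eqref{SDm},
\[
\dv\tau_n=-\big(\psi_n(m_n)+m_n\psi_n'(m_n)\big)f-m_n^2\psi_n'(m_n)\dv S_n .
\]
Therefore
\[
\int_K|\dv\tau_n|\le C\int_{K\cap\{m_n>n\}}|f|
+\frac C{\log n}\Big(\int_{\omega_n}m_n\Big)^{\frac12}\Big(\int_{K\cap\{m_n\ge1\}}m_n|D^2u_n|^2\Big)^{\frac12}.
\]
This tends to zero, by \eqref{mass} and \eqref{local}, since $|\{m_n>n\}|\le C/n$.

Hence Lemma \ref{lsc} applies to the fields $m_nS_n-\tau_n$, extended by zero, and
\[
\liminf_n\int_{\omega_n}\big(1-\psi_n(m_n)\big)m_n\sqrt{j_n}\ge I(\Omega).
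\]
Comparing with \eqref{mass}, we see that $\int_{\{m_n\ge n^2\}}m_n\sqrt{j_n}\to0$. On the complementary set,
\[
\int_{\{m_n<n^2\}}\varphi_nm_n\sqrt{j_n}\le\big(n^2|\supp\varphi_n|\big)^{\frac12}\Big(\int_{\omega_n}m_nj_n\Big)^{\frac12}\longrightarrow0 .
\]
By \eqref{dom}, $\mu(F)\le\int\varphi_n\,d\mu\to0$.
\end{proof}

In the periodic case no cut-off function is needed in \eqref{bochner}, and we obtain a quantitative result.

\begin{theorem}\label{thm:Lp}
Let $d\in\{2,3\}$ and $2\le p<p_A$. If $f\in L^p(\T^d)^d$ has zero mean, every transport density belongs to $L^p(\T^d)$ and
\[
\|\mu\|_{L^p(\T^d)}\le C(A,d,p)\,\|f\|_{L^p(\T^d)} .
\]
\end{theorem}

\begin{proof}
Fix a smooth function $\varphi\ge0$ and consider the solution given by Proposition \ref{select}, for small $\alpha$. We denote by $C_f$ the constants that may depend on $f$. No constant depends on $\alpha$ or $\varphi$.

We first bound $u$. As in \eqref{local}, $\int_{\{m\ge1\}}m|D^2u|^2\le C_f$. The function $w=(\sqrt j-2)^+$ vanishes outside the set $\{m=1/\delta\}$, and so
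\[
\|w\|_{H^1}^2\le C\delta\int_{\{m\ge1\}}m\big(j+|D^2u|^2\big)\le C_f\,\delta .
\]
Since $d\le3$, for small $\alpha$ we get $\|Eu\|_{L^4}\le C$. By Korn's inequality in $L^4$ and Morrey's inequality, $\|u\|_{L^\infty}\le C$.

Testing \eqref{pen} with $m^{p-1}u\in H^1$ and using \eqref{SDm}, we obtain
\begin{equation}\label{testu}
\int m^pj=p\int m^{p-1}f\cdot u+(p-1)\int m^p\,\dv S\cdot u .
\end{equation}
Let $X^p=\int m^p(1+j)$, which is finite. Proposition \ref{second}, with $h(s)=s^{p-1}$ and $\eta=1$, and H\"older's inequality give
\[
\int m^p|D^2u|^2\le C\int m^{p-2}|f|^2+C\alpha\int m^p\le CX^{p-2}\|f\|_{L^p}^2+C\alpha X^p .
\]
By \eqref{elem}, $X^p\le5\int m^pj+4\delta^p$. Hence \eqref{testu} and the Cauchy--Schwarz inequality yield
\[
X^p\le CX^{p-1}\|f\|_{L^p}+C\sqrt\alpha\,X^p+4\delta^p,
\]
and so $X\le C(\|f\|_{L^p}+\delta)$ for small $\alpha$.

As $m=1/\delta$ where $j>4$, we have $m\sqrt j\le2m+\delta^{p-1}m^pj$. By \eqref{dom},
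\[
\int\varphi\,d\mu\le2X\|\varphi\|_{L^{p'}}+\delta^{p-1}X^p\|\varphi\|_{L^\infty}+\alpha .
\]
Letting $\alpha\to0$ we get $\int\varphi\,d\mu\le C\|f\|_{L^p}\|\varphi\|_{L^{p'}}$, and the conclusion follows by duality.
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{thm:ac} holds without the assumption $p_A>2$, for instance for nearly incompressible three-dimensional materials. The extension of Theorem \ref{thm:Lp} to $p\ge p_A$, or to non-periodic problems, is also not settled here.
\end{remark}

\section{Singular transport densities}\label{s5}

The result of this section requires no assumption on the Hooke tensor.

\begin{theorem}\label{thm:sing}
Let $d\ge2$ and let $B\subset\Omega$ be a ball. There is a load $f\in L^1(\Omega)^d$, with compact support in $B$, for which \eqref{P} has exactly one solution and its transport density is not absolutely continuous. Moreover:
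\begin{enumerate}
\item[i)] in case {\rm(H)}, given any nondecreasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(s)/s^2\to0$ as $s\to\infty$, we can take $f$ such that $\int_B\Phi(|f|)<\infty$;
\item[ii)] in case {\rm(M)}, we can take $f$ continuous.
\end{enumerate}
\end{theorem}

The proof is obtained by perturbing a uniaxial stress. We first write the constraint $\rho(Eu)=1$ as a Hamilton--Jacobi equation, in which $x_1$ is the time and the transverse displacement is a control. We then construct one pair of lenses, in Lemma \ref{lens}, and we iterate it at decreasing scales, in Proposition \ref{iterate}. Replacing $\Phi(s)$ by $\Phi(s)+s$, we assume that $\Phi(s)\ge s$.

Let $P=e_1\otimes e_1$ and normalise $\rho$ so that $\rho^0(P)=1$. Set $\xi_0=A^{-1}P$ in case (H) and $\xi_0=P$ in case (M). In both cases $\rho$ is smooth near $\xi_0$ and
\[
\rho(\xi_0)=1,\qquad D\rho(\xi_0)=P .
\]
In case (H), the formula $\Gamma c=A(c\odot e_2)e_2$ defines a symmetric positive definite matrix $\Gamma$. We set
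\[
\beta=(\Gamma^{-1}e_1\cdot e_1)^{-1},\qquad b=\beta\,\Gamma^{-1}e_1,\qquad a=(\Gamma e_2\cdot e_2)^{-1/2}e_2,\qquad a_*=\Gamma a,
\]
so that $\Gamma b=\beta e_1$, $\Gamma b\cdot b=\beta$, $\Gamma b\cdot a=0$ and $\Gamma a\cdot a=1$. In case (M), we set $\beta=\frac12$, $b=e_1$, $a=e_2$ and $a_*=0$. In both cases $Pb=e_1$ and $Pa=0$.

Write $t=x_1$ and $y=x_2$, and consider the displacement $\xi_0x+v(t,y)b+z(t,y)a$. Its strain is
\[
\xi=\xi_0+b\odot Dv+a\odot Dz .
\]
By the implicit function theorem, for small $Dv$ and $Dz$ the condition $\rho(\xi)=1$ is equivalent to
\begin{equation}\label{eik}
v_t+H(v_y,z_t,z_y)=0,
\end{equation}
where $H=H(q,r,s)$ is smooth near the origin, $H(0)=0$ and $DH(0)=0$. To a solution of \eqref{eik} we associate the field $S=D\rho(\xi)$, which satisfies
\begin{equation}\label{extremal}
\rho^0(S)=S:\xi=1 .
\end{equation}

In case (H), equation \eqref{eik} reads $2v_t+A(\xi-\xi_0):(\xi-\xi_0)=0$, and hence
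\begin{equation}\label{HH}
H(q,0,s)=\tfrac12(\beta q^2+s^2)+O(|q|^3+|s|^3),\qquad S=P+A(\xi-\xi_0).
\end{equation}
In case (M), it says that the largest eigenvalue of $\xi$ is $1$. Computing this eigenvalue and its eigenvector, we find
\begin{equation}\label{HM}
H(q,r,s)=\frac{(q+r)^2}{4(1-s)},\qquad S=\frac{(e_1+H_qe_2)\otimes(e_1+H_qe_2)}{1+H_q^2}.
\end{equation}

We look for solutions oscillating in $\theta=y/\eps$, of the form
\begin{equation}\label{scale}
v=\eps^2V(t,\theta),\qquad z=\eps^\ell Z(t,\theta),
\end{equation}
with $\ell=2$ in case (H) and $\ell=1$ in case (M). Then \eqref{eik} becomes
\begin{equation}\label{eps}
V_t+H^\eps(V_\theta,Z_t,Z_\theta)=0,\qquad H^\eps(q,r,s)=\eps^{-2}H(\eps q,\eps^\ell r,\eps^{\ell-1}s).
\end{equation}
The function $H^\eps$ extends smoothly to $\eps=0$. We have $H^0=\frac12(\beta q^2+s^2)$ in case (H) and $H^0=H$ in case (M). In both cases $H^0(q,0,0)=\frac12\beta q^2$.

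\begin{lemma}\label{lens}
Let $L>0$. For every small $\delta>0$ there are smooth periodic functions $V$, $Z$, $M$ in $[0,L]\times\R$ and a set $J\subset[0,L]$, with $|J|=2\delta$, such that:
\begin{enumerate}
\item[(i)] $(V,Z)$ solves \eqref{eps} with $\eps=0$, and $M(t,\cdot)$ is positive with mean value $1$;
\item[(ii)] $V=Z=0$ and $M=1-\frac12\cos2\theta$ near $t=0$, while $Z=0$ and $M=1$ near $t=L$;
\item[(iii)] $V_{\theta\theta}(L,\cdot)$ and $M_t+\big(MH^0_q(V_\theta,Z_t,Z_\theta)\big)_\theta$ tend to zero uniformly as $\delta\to0$;
\item[(iv)] $Z=0$ for $t\notin J$ and, with $C$ independent of $\delta$, we have $|(MZ_\theta)_\theta|\le C\delta^{-1/2}$ in case {\rm(H)} and $|Z_\theta|\le C\delta^{1/2}$ in case {\rm(M)}.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Free propagation.} Let $T=L/3$ and $c_0=1/(4\beta T)$, and consider
\[
W_t+\tfrac12\beta W_\theta^2=0,\qquad W(0,\theta)=-c_0\sin^2\theta .
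\]
The characteristics are $X(t,\theta)=\theta-\frac t{4T}\sin2\theta$, and $X_\theta=1-\frac t{2T}\cos2\theta\ge\frac12$ for $0\le t\le T$. So there is a smooth solution $W$ in $[0,T]\times\R$, which is $\pi$-periodic in $\theta$. The solution of
\[
\overline M_t+(\beta\overline MW_\theta)_\theta=0,\qquad\overline M(0,\theta)=1-\tfrac12\cos2\theta,
\]
satisfies $\overline M(t,X)X_\theta=\overline M(0,\theta)$. Therefore $\overline M(T,\cdot)=1$.

We have $W(0,\cdot)=-\frac12Y_1^2$, with $Y_1=\sqrt{2c_0}\sin\theta$. Since $W_\theta(T,X(T,\theta))=-c_0\sin2\theta$, the function $W(T,\cdot)$ attains its minimum $W_*$ exactly on $\frac\pi2+\pi\mathbb Z$, with positive second derivative. Hence $W(T,\cdot)=W_*+\frac12Y_2^2$, for a smooth function $Y_2$ which changes sign at each of these points. Both functions satisfy $Y_i(\theta+\pi)=-Y_i(\theta)$, so they are periodic and have periodic primitives.

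\emph{A thin lens.} Fix $\chi\in C_c^\infty(0,1)$ with $\int_0^1(\chi')^2=1$, and let $Y$ be $Y_1$ or $Y_2$. In an interval $[t_*,t_*+\delta]$, set $\tau=(t-t_*)/\delta$ and
\[
Z=\delta^{-1/2}\chi'(\tau)\int_0^\theta Y\quad\text{in case (H)},\qquad
Z=\sqrt{2\delta}\,\chi(\tau)Y(\theta)\quad\text{in case (M)}.
\]
In this interval, the system
\begin{equation}\label{system}
V_t+H^0(V_\theta,Z_t,Z_\theta)=0,\qquad M_t+\big(MH^0_q(V_\theta,Z_t,Z_\theta)\big)_\theta=0
\end{equation}
becomes $V_\tau+G=0$, $M_\tau+(MG_q)_\theta=0$, with $q=V_\theta$ and, respectively,
\[
G=\tfrac12\delta\beta q^2+\tfrac12(\chi'Y)^2,\qquad
G=\frac{(\sqrt\delta\,q+\sqrt2\,\chi'Y)^2}{4(1-\sqrt{2\delta}\,\chi Y')} .
\]
In both cases $G$ is smooth in the parameter $\sqrt\delta$ and equals $\frac12(\chi'Y)^2$ for $\delta=0$. Thus, for $\delta=0$, crossing the lens subtracts $\frac12Y^2$ from $V$ and does not change $M$.

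\emph{A pair of lenses.} For $\delta<L/12$, place a lens with $Y=Y_1$ in $[0,\delta]$ and a lens with $Y=Y_2$ in $[T+\delta,T+2\delta]$. Let $J$ be the union of these two intervals, and set $Z=0$ for $t\notin J$. We solve \eqref{system}, starting from $V=0$ and $M=1-\frac12\cos2\theta$, successively in the four intervals with end points $0$, $\delta$, $T+\delta$, $T+2\delta$, $L$.

By Lemma \ref{HJ}, and the smooth dependence of the solutions of a linear transport equation on its data, the solution exists for small $\delta$. As $\delta\to0$, it is bounded with all its $\theta$-derivatives, and we have the following limits in every $C^k(\R)$:
\begin{align*}
(V,M)(\delta,\cdot)&\to\big(W(0,\cdot),\overline M(0,\cdot)\big),\\
(V,M)(T+\delta,\cdot)&\to\big(W(T,\cdot),1\big),\\
(V,M)(t,\cdot)&\to(W_*,1),\quad\text{uniformly for }T+2\delta\le t\le L .
\end{align*}
Finally, we replace $M$ by $1+\psi(t)(M-1)$, where $\psi$ is smooth, $0\le\psi\le1$, $\psi=1$ in $[0,L/2]$ and $\psi=0$ near $L$. This preserves the positivity and the mean value. It produces in the second equation of \eqref{system} the error $\psi'(M-1)+(1-\psi)\beta V_{\theta\theta}$, which tends to zero uniformly. Properties (i)--(iv) follow.
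\end{proof}

Write $x=(x_1,x')$ and fix an even, nonnegative, smooth function $\zeta(x)=\zeta_1(x_1)\zeta_2(x')$. We require that $\zeta_1=1$ in $[-2,2]$, $\zeta_2=1$ for $|x'|\le\frac12$, and $\supp\zeta\subset\{|x_1|<3,\ |x'|<1\}$. Set
\[
t_k=1+2^{-k},\qquad I_k=[t_k,t_{k-1}],\qquad U=[0,6]\times\R .
\]
The functions $v_k$, $z_k$, $m_k$ below are defined in $U$. We extend them to $|t|\le6$ so that $v_k$ and $z_k$ are odd, and $m_k$ is even, under $(t,y)\mapsto(-t,-y)$. By property (a) below these extensions are smooth. With $S_k$ the field associated with $(v_k,z_k)$, we set
\begin{equation}\label{fk}
f_k=-\dv(\zeta m_kS_k)\in C_c^\infty(\R^d)^d .
\end{equation}

\begin{proposition}\label{iterate}
Let $\eta\in(0,1)$ be small and $\eta_k=2^{-k}\eta$. Starting from $v_0=z_0=0$, $m_0=1$ and $N_0=1$, we can find for each $k\ge1$ a multiple $N_k$ of $4N_{k-1}$, a smooth periodic solution $(v_k,z_k)$ of \eqref{eik} in $U$, a smooth periodic function $m_k>0$ and a set $J_k\subset I_k$, empty in case {\rm(M)}, such that:
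\begin{enumerate}
\item[(a)] $\int_0^{2\pi}m_k(t,y)\,dy\le4\pi$ for all $t$ and, for $t$ in a neighbourhood of $[0,t_k]$,
\[
v_k=z_k=0,\qquad m_k=R_k(y):=\prod_{i=1}^k\big(1-\tfrac12\cos2N_iy\big);
\]
\item[(b)] $z_k=z_{k-1}$ for $t\ge t_{k-1}$, and
\[
\|v_k-v_{k-1}\|_{C^1(U)}+\|z_k-z_{k-1}\|_{C^1(U)}+\|v_k-v_{k-1}\|_{C^2([t_{k-1},6]\times\R)}\le\eta_k;
\]
\item[(c)] $|f_k-f_{k-1}|\le\eta_k$ where $|x_1|\notin J_k$, and $|J_k|\,\Phi\big(1+\sup_{|x_1|\in I_k}|f_k|\big)\le\eta_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that step $k-1$ has been carried out. Let $V,Z,M,J$ be given by Lemma \ref{lens} with $L=|I_k|$, translated to $I_k$. Let $N$ be a multiple of $4N_{k-1}$ and $\eps=1/N$. We shall choose first $\delta$ small and then $N_k=N$ large.

By Lemma \ref{HJ}, for large $N$ equation \eqref{eps}, with this $Z$, has a solution $V^\eps$ in $I_k\times\R$ vanishing near $t=t_k$, and $V^\eps\to V$ in $C^2$. For $t\le t_k$ we define $v_k$, $z_k$, $m_k$ as in (a). For $t\in I_k$ we set
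\[
v_k=\eps^2V^\eps(t,Ny),\qquad z_k=\eps^\ell Z(t,Ny),\qquad m_k=R_{k-1}(y)M(t,Ny).
\]
As $N\to\infty$, the $C^2$ norm of $v_k(t_{k-1},\cdot)$ tends to $\sup|V_{\theta\theta}(t_{k-1},\cdot)|$, which is small with $\delta$. Recall that $v_{k-1}(t_{k-1},\cdot)=0$. So, for $t\ge t_{k-1}$, we can set $z_k=z_{k-1}$, $m_k=m_{k-1}$ and use Lemma \ref{HJ} to continue $v_k$ as a solution of \eqref{eik} up to $t=6$, as close to $v_{k-1}$ in $C^2$ as we wish. By Lemma \ref{lens}(ii), the resulting functions are smooth in $U$.

In $I_k\times\R$ we have $v_{k-1}=z_{k-1}=0$. There, $v_k$, $z_k$ and their first derivatives are $O(\eps)$ for fixed $\delta$, except $\partial_yz_k$ in case (M), which is bounded by $C\delta^{1/2}$. This gives (b). Since $M(t,\cdot)$ and $R_{k-1}$ have mean value $1$, the integral in (a) tends to $2\pi$ as $N\to\infty$, uniformly for $t\in I_k$. This gives (a).

By symmetry, it suffices to check (c) for $t\ge0$. For $t\le t_k$ we have $f_k=f_{k-1}=0$. For $t\ge t_{k-1}$,
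\[
f_k-f_{k-1}=-\dv\big(\zeta m_{k-1}(S_k-S_{k-1})\big)
\]
is uniformly as small as we wish, because so is $v_k-v_{k-1}$ in $C^2$.

It remains to consider $t\in I_k$, where $f_{k-1}=0$. By \eqref{HH} and \eqref{HM},
\[
S_k=P+O(\eps),\qquad S_ke_2=\eps\big(H^0_q(V^\eps_\theta,Z_t,Z_\theta)\,e_1+Z_\theta\,a_*\big)+O(\eps^2),
\]
where $\delta$ is fixed and the errors are measured in $C^1$, as functions of $(t,\theta)$. The function $\zeta R_{k-1}$ does not depend on $x_1$ there, so $S_kD(\zeta R_{k-1})=O(\eps)$. Hence
\begin{align*}
f_k&=-\zeta R_{k-1}\big[\partial_t(MS_ke_1)+\eps^{-1}\partial_\theta(MS_ke_2)\big]+O(\eps)\\
&=-\zeta R_{k-1}\Big[\Big(M_t+\big(MH^0_q(V_\theta,Z_t,Z_\theta)\big)_\theta\Big)e_1+(MZ_\theta)_\theta\,a_*\Big]+o(1),
\end{align*}
uniformly as $N\to\infty$. The coefficient of $e_1$ is small with $\delta$, by Lemma \ref{lens}(iii).

In case (M) we have $a_*=0$, and (c) holds with $J_k=\emptyset$. In case (H) we take $J_k=J$. By Lemma \ref{lens}(iv), $f_k$ is as small as we wish for $t\in I_k\setminus J_k$. Moreover, for large $N$, $|f_k|\le C\delta^{-1/2}$ for $t\in I_k$, with $C$ independent of $\delta$. Since
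\begin{equation}\label{critical}
2\delta\,\Phi\big(1+C\delta^{-1/2}\big)\longrightarrow0\quad\text{as }\delta\to0,
\end{equation}
we obtain (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
We work first in $\R^d$. We apply Proposition \ref{iterate} with a small $\eta$, to be fixed in Step 2.

\emph{Step 1: the load and the stress.} By (b), $v_k\to v$ and $z_k\to z$ in $C^1(\{|t|\le6\})$. The limits solve \eqref{eik}, satisfy $\|v\|_{C^1}+\|z\|_{C^1}\le\eta$, vanish for $|t|\le1$ and are of class $C^2$ for $|t|>1$. The fields $S_k$ converge uniformly to the associated field $S$, which equals $P$ for $|x_1|\le1$ and is of class $C^1$ for $1<|x_1|<6$.

Since $f_{k-1}=0$ for $|x_1|\in I_k$ and $\Phi(s)\ge s$, property (c) gives $\|f_k-f_{k-1}\|_{L^1}\le C\eta_k$. So $f_k\to f$ in $L^1$, with $\supp f\subset\supp\zeta$. In case (M) the convergence is uniform, and $f$ is continuous. In case (H) we have $|f|\le1+|f_k|$ a.e. where $|x_1|\in J_k$, and $|f|\le1+|f_0|$ outside all these slabs. By (c), $\Phi(|f|)$ is locally integrable.

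By (a), a subsequence of the measures $\zeta m_k\,dx$ converges weakly$^*$ to a finite measure $\mu\ge0$. Let $\sigma=S\mu$. Passing to the limit in \eqref{fk}, and recalling \eqref{extremal}, we get $-\dv\sigma=f$ and $\rho^0(\sigma)=\mu$. By Theorem \ref{riesz}, $R_k\,dy$ converges to a nonzero singular measure $\varrho$, and
\begin{equation}\label{singular}
\mu=\zeta_2(x')\,dx_1\,d\varrho(x_2)\,dx_3\cdots dx_d\quad\text{in }\{|x_1|<1\}.
\end{equation}
All the $N_k$, $k\ge1$, are multiples of $4$, so $\varrho$ has period $\pi/4$ and charges $(-\frac12,\frac12)$. Hence $\mu$ has a nonzero singular part.

\emph{Step 2: a compactly supported displacement.} Let $\langle x'\rangle=(1+|x'|^2)^{1/2}$ and
\[
K=\{x:\ |x_1|+\langle x'\rangle\le5\},
\]
so that $\supp\zeta\subset K\subset\{|x_1|\le4\}$. Set $w=vb+za$. We claim that there is $u\in C^1_c(\R^d)^d$ with
\begin{equation}\label{calib}
Eu=\xi_0+Ew\ \text{ in }K,\qquad\rho(Eu)<1\ \text{ in }\R^d\setminus K .
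\end{equation}

Take a smooth function $\Theta$, with $\Theta=0$ in $(-\infty,5]$, $0<\Theta'\le1$ in $(5,\infty)$ and $\Theta'=1$ in $[6,\infty)$. Define
\[
\Psi(x)=\Theta(\langle x'\rangle+x_1)-\Theta(\langle x'\rangle-x_1).
\]
Then $|D\Psi|\le2\,\partial_1\Psi\le4$. Moreover, $\partial_1\Psi$ vanishes exactly in $K$, and $\partial_1\Psi\ge1$ where $|x_1|+\langle x'\rangle\ge6$. Let $\zeta_0\in C_c^\infty(-6,6)$ be equal to $1$ in $[-5,5]$, and set
\[
\widetilde u=\xi_0x+\zeta_0(x_1)w-c\,\Psi b,\qquad\xi_1=\xi_0+E(\zeta_0w).
\]
Since $D\rho(\xi_0)b=e_1$, there is a ball around $\xi_0$ in which $|D\rho\,b-e_1|\le\frac14$. We fix $c>0$, and then $\eta$, so small that $\xi_1$ and $E\widetilde u$ take their values in this ball and $\rho(\xi_1)\le1+\frac c4$. By the mean value theorem,
\[
\rho(E\widetilde u)\le\rho(\xi_1)-c\big(\partial_1\Psi-\tfrac14|D\Psi|\big)\le\rho(\xi_1)-\tfrac c2\,\partial_1\Psi .
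\]
For $|x_1|\le5$ we have $\rho(\xi_1)=1$, and for $|x_1|\ge5$ we have $\partial_1\Psi\ge1$. So $\widetilde u$ satisfies \eqref{calib}, and $\rho(E\widetilde u)\le1-\frac c4$ outside a bounded set.

Finally, let
\[
u=\vartheta\big(2-\Lambda^{-1}\log(1+|x|^2)\big)\,\widetilde u,
\]
with $\vartheta$ as in Section \ref{s3}. Since $|\widetilde u|\le C(1+|x|)$, the derivative of the cut-off function adds at most $C/\Lambda$ to $\rho(Eu)$, and it vanishes where $\log(1+|x|^2)\le\Lambda$. The claim follows for large $\Lambda$.

\emph{Step 3: optimality.} Let $\sigma'$ be any finite measure with $-\dv\sigma'=f$, and let $\mu'=\rho^0(\sigma')$. By \eqref{extremal} and \eqref{calib},
\[
\int d\mu=\int Eu:d\sigma=\int f\cdot u=\int Eu:d\sigma'\le\int\rho(Eu)\,d\mu'\le\int d\mu' .
\]
So $\sigma$ is optimal. If $\sigma'$ is also optimal, both inequalities are equalities. Then $\mu'$ is concentrated on $K$, and $d\sigma'/d\mu'$ belongs $\mu'$-a.e. to the subdifferential $\partial\rho(Eu)=\{S\}$. Thus $\sigma'=S\mu'$.

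\emph{Step 4: uniqueness.} The signed measure $\lambda=\mu'-\mu$ is supported in $K$ and satisfies
\[
\dv(\lambda X)=0,\qquad\text{where }X=Sb\ \text{ and }\ |X-e_1|\le\tfrac14 .
\]
Let $\varphi\in C^1_c(\{1<x_1<5\})$. In this strip $X$ is bounded and of class $C^1$, with $X\cdot e_1\ge\frac34$. Integrating along its flow, we find a $C^1$ solution of $X\cdot D\psi=\varphi$ which vanishes near $x_1=1$, and we extend it by zero to $x_1\le1$. Then $\int\varphi\,d\lambda=\int X\cdot D\psi\,d\lambda=0$.

Hence $\lambda=0$ for $x_1>1$ and, in the same way, for $x_1<-1$. For $|x_1|\le1$ we have $X=e_1$. So $\partial_1\lambda=0$ in $\R^d$ and, as $\lambda$ has compact support, $\lambda=0$. This proves that $\sigma'=\sigma$.

\emph{Step 5: localisation.} Given $x_0\in B$ and $r>0$, replace $u$ by $r\,u(\frac{x-x_0}r)$ and $f$ by $f(\frac{x-x_0}r)$, and rescale $\sigma$ accordingly. For small $r$ these are all supported in $B$. Step 3 only uses the equation for $\sigma'$ near $\supp u$, so it applies in $\Omega$, and it shows that every optimal stress is supported in the rescaled set $K$. Step 4 is then unchanged.
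\end{proof}

Taking $\Phi(s)=s^2/\log(e+s)$ and recalling the results of Section \ref{s4}, we obtain the critical exponent.

\begin{corollary}
Let $A$ be a Hooke tensor with $p_A>2$, for instance one of those in Remark \ref{poisson}, and let $1\le p\le\infty$.
\begin{enumerate}
\item[i)] The transport densities of all loads $f\in L^p(\Omega)^d$ with $I(\Omega)<\infty$ are absolutely continuous if and only if $p\ge2$.
\item[ii)] If $\Omega=\T^d$, $d\in\{2,3\}$ and $p<p_A$, the implication \eqref{Lp} holds if and only if $p\ge2$.
\end{enumerate}
\end{corollary}

\begin{remark}
The concentration in Theorem \ref{thm:sing} is an interior phenomenon. Since $u$ and $\sigma$ have compact support in $B$, Steps 3 and 4 apply without change when the stress may charge $\partial\Omega$ and only a part of the boundary, possibly empty, is clamped, as in \cite{BB}. By \eqref{singular}, the concentrated part of the structure contains a bundle of parallel fibres in tension, whose cross section is weighted by a Riesz product.
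\end{remark}

\end{document}
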